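\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{Problem}{Problem}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\tr{\operatorname{Tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\ler}[1]{\left( #1 \right)}
\newcommand{\nrm}[1]{\left\| #1 \right\|}

\begin{document}

\title[Maps on normal states preserving the $L^p$ distance]{Maps on normal states preserving the noncommutative $L^p$ distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

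\begin{abstract}
We prove that for $1<p<\infty$ every isometry between the positive unit spheres of the $L^p$ spaces of two arbitrary von Neumann algebras extends to a linear isometry. The bijective case solves a problem of Leung, Ng and Wong. Surjectivity is not needed: viewed as maps on normal states, these isometries are exactly the preduals of the normal unital positive maps which have a normal Jordan $*$-homomorphism as a right inverse.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations and overview of the literature}
A classical way to compare two probability densities is to measure the $L^p$ distance of their $p$-th roots. The choice $p=1$ gives the \emph{total variation distance} and $p=2$ gives the \emph{Hellinger distance}. The same recipe works for the normal states of a von Neumann algebra $M$. Their $p$-th roots form the \emph{positive unit sphere} of the noncommutative space $L^p(M)$, that is, the set of its positive elements of norm one.

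\emph{Tingley's problem} \cite{tingley} asks whether a bijective isometry between the unit spheres of two Banach spaces has a real linear extension. A variant for positive unit spheres was proposed by A.~M.~Peralta, see \cite{peralta}. In \cite{lnw21}, C.-W.~Leung, C.-K.~Ng and N.-C.~Wong formulated this variant for ordered Banach spaces and singled out the following case.

\begin{Problem}
Let $M$ and $N$ be von Neumann algebras. Does every bijective isometry between the positive unit spheres of $L^p(M)$ and $L^p(N)$ extend to a positive linear isometry of $L^p(M)$ onto $L^p(N)$?
\end{Problem}

For finite $p$, affirmative answers are known in several situations. The algebra $\cB(\cH)$ was treated by L.~Moln\'ar and W.~Timmermann for $p=1$ \cite{mt} and by G.~Nagy for $p>1$ \cite{nagy}. Commutative algebras were treated in \cite{lnw21}. For general algebras, the case $p=1$ is due to M.~Mori \cite{mori} and the case $p=2$ to Leung, Ng and Wong \cite{lnw16}. For the other exponents, the latter authors obtained Jordan isomorphisms from isometries defined on thicker sets, namely the positive part of the unit ball \cite{lnw17} and positive spherical shells \cite{lnw18}. Those sets contain line segments, on which an isometry is affine by strict convexity. The sphere contains no segment when $1<p<\infty$.

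The problem for the \emph{whole} unit sphere was settled recently. J.~Huang and Y.~Zhu solved it for noncommutative $L^p$ spaces with $1<p\neq 2<\infty$ \cite{hz}, and a solution for all Banach spaces appears in the preprint \cite{oai}. These theorems do not apply to a map which is defined only on positive elements. In particular, the central step of \cite{hz} evaluates the isometry at $ax+by$ and $\pm(ax-by)$ for orthogonal $x,y$, and the last two points are not available to us.

Even for linear maps, the description of non-surjective isometries is delicate. It was given by F.~J.~Yeadon for semifinite algebras \cite{yeadon}, by D.~Sherman for approximately semifinite domain algebras \cite{sherman}, and by M.~Junge, Z.-J.~Ruan and D.~Sherman for $2$-isometries \cite{jrs}.

\subsection{Goals}
We solve the above Problem for all von Neumann algebras and all $1<p<\infty$. Moreover, we determine every isometry of one positive unit sphere \emph{into} another. The answer, expressed in terms of states, does not depend on $p$.

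Our strategy comes from D.~Virosztek's description of the preservers of Bregman and Jensen divergences on density matrices \cite{vir}. There, the maximal value of a divergence reveals orthogonality, and a mixed state is then identified by an extremal property of its divergences from pure states. A general von Neumann algebra has no pure normal states, so we compare a state with its own orthogonal summands instead. The main new step (Claims \ref{tangent} and \ref{sums}) extracts from the distances two inequalities which force a Bregman divergence to vanish. It follows that orthogonal sums are preserved.

Two later steps have close precedents. In infinite dimensions, we pass from orthogonal sums to arbitrary sums by the device used in \cite{hz}. Once linearity is known, we build a Jordan homomorphism from support projections and produce conditional expectations, in the tradition of \cite{yeadon,sherman,jrs}; see also \cite{jvl} for $L^p$ spaces over Jordan subalgebras. Since the classification theorems quoted above carry additional hypotheses, we prove the statement about positive linear maps that we need.

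\subsection{Basic notions and notations}
The letters $M$ and $N$ denote nonzero von Neumann algebras, with no assumption on their type or size. The set of normal states of $M$ is $\cS(M)$. A \emph{Jordan $*$-homomorphism} is a linear map which preserves adjoints and squares; it need not be unital.

For $1\leq p<\infty$, $L^p(M)$ is the Haagerup $L^p$ space \cite{terp,px}. It lies in the $*$-algebra $L^0(M)$ of measurable operators affiliated with the continuous core of $M$, and it is spanned by its positive cone $L^p(M)^+$. We identify $M_*$ with $L^1(M)$, so that $\vf(a)=\tr(\vf a)$ and $\nrm{x}_p^p=\tr|x|^p$.

A self-adjoint $x\in L^p(M)$ has a support projection $\supp x\in M$, and a decomposition $x=x_+-x_-$ with $x_\pm\in L^p(M)^+$ and $x_+x_-=0$. Self-adjoint elements $x,y$ are \emph{orthogonal}, in symbols $x\perp y$, if $xy=0$. In this case $\nrm{x+y}_p^p=\nrm{x}_p^p+\nrm{y}_p^p$.

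For a projection $e\in M$ we identify $L^p(eMe)$ with $eL^p(M)e$. If projections $e_i$ converge strongly to $e$, then $e_ixe_i\to exe$ in norm. If $x\in L^p(M)^+$ has support $1$, then $Mx$ is dense in $L^p(M)$. For the last two facts see \cite[Section 1]{js}.

\subsection{The $L^p$ distance on normal states}
The map $\vf\mapsto\vf^{1/p}$ is a bijection of $\cS(M)$ onto the positive unit sphere
$$
\Sigma_p(M):=\{x\in L^p(M)^+:\ \nrm{x}_p=1\}.
$$
We define
$$
d_p(\vf,\psi):=\nrm{\vf^{1/p}-\psi^{1/p}}_p\qquad\ler{\vf,\psi\in\cS(M)}.
$$

\subsubsection{Computation rules}
Let $1<p<\infty$. The space $L^p(M)$ is uniformly convex and uniformly smooth \cite[Section 5]{px}. Its dual is $L^{p/(p-1)}(M)$ under the pairing $\tr(xy)$, which is nonnegative on pairs of positive elements. For a nonzero self-adjoint $x\in L^p(M)$ put
$$
j(x):=x_+^{p-1}-x_-^{p-1}.
$$
Then $j(x)/\nrm{x}_p^{p-1}$ is the norming functional of $x$. Hence, for self-adjoint $v\to0$,
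\be\label{expand}
\nrm{x+v}_p^p=\nrm{x}_p^p+p\tr\ler{j(x)v}+o\ler{\nrm{v}_p}.
\ee
On $\Sigma_p(M)$, the Bregman divergence generated by $t\mapsto t^p$ is
$$
H_p(x,y):=\tr\ler{x^p-y^p-py^{p-1}(x-y)}=p\ler{1-\tr\ler{y^{p-1}x}}.
$$
By H\"older's inequality and strict convexity,
\be\label{breg}
H_p(x,y)\geq0,\text{ with equality only if }x=y\qquad\ler{x,y\in\Sigma_p(M)}.
\ee

\begin{Example}
Let $\sigma_1,\sigma_2$ be positive trace class operators with $\tr\sigma_1+\tr\sigma_2=1$. For a density operator $\rho$ on $\cH$, with transpose $\rho^{t}$, put
$$
\Phi(\rho)=\ler{\rho\otimes\sigma_1}\oplus\ler{\rho^{t}\otimes\sigma_2}.
$$
Direct computation shows that this map, which is in general not surjective, preserves every $d_p$.

The distance $d_1$ also has preservers which are not affine. One of them is
$$
\cS(\C^2)\to\cS(\C^3);\qquad (t,1-t)\mapsto\ler{t^2/2,\ t-t^2/2,\ 1-t},
$$
since the first two coordinates of the image increase with $t$ and add up to $t$. Thus $p=1$ must be excluded from Theorem \ref{main} below.
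\end{Example}

\section{The main results}
The first theorem describes all preservers of $d_p$. It shows in particular that they are affine, and that preserving $d_p$ for one exponent in $(1,\infty)$ implies preserving it for all of them.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $\Phi:\cS(M)\to\cS(N)$ be any map. The following are equivalent.
\begin{enumerate}
\item[(i)] $d_p(\Phi(\vf),\Phi(\psi))=d_p(\vf,\psi)$ for all $\vf,\psi\in\cS(M)$.
\item[(ii)] There is a positive complex linear isometry $T:L^p(M)\to L^p(N)$ such that
$$
T\ler{\vf^{1/p}}=\Phi(\vf)^{1/p}\qquad\ler{\vf\in\cS(M)}.
$$
\item[(iii)] There are a normal unital positive linear map $F:N\to M$ and a normal Jordan $*$-homomorphism $J:M\to N$ such that $F\circ J=\mathrm{id}_M$ and
$$
\Phi(\vf)=\vf\circ F\qquad\ler{\vf\in\cS(M)}.
$$
\end{enumerate}
\end{theorem}

Together with Mori's result for $p=1$, the second theorem answers the Problem for every $1\leq p<\infty$.

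\begin{theorem}\label{onto}
Let $1<p<\infty$ and let $T:\Sigma_p(M)\to\Sigma_p(N)$ be a bijective isometry. Then $T$ extends uniquely to a complex linear isometric order isomorphism of $L^p(M)$ onto $L^p(N)$, and there is a Jordan $*$-isomorphism $J:M\to N$ with
$$
T\ler{\vf^{1/p}}=\ler{\vf\circ J^{-1}}^{1/p}\qquad\ler{\vf\in\cS(M)}.
$$
\end{theorem}

As Theorem \ref{main} holds for all algebras, it applies to ultraproducts. This yields an approximate statement which, for density matrices, is independent of the dimensions.

\begin{theorem}\label{approx}
For every $1<p<\infty$ and $\delta>0$ there is an $\eps>0$, depending only on $p$ and $\delta$, with the following property. If a map $\Phi:\cS(M)\to\cS(N)$ satisfies
$$
\left|d_p(\Phi(\vf),\Phi(\psi))-d_p(\vf,\psi)\right|\leq\eps\qquad\ler{\vf,\psi\in\cS(M)},
$$
then for all $\vf,\psi\in\cS(M)$ and $0\leq t\leq1$ we have
$$
\nrm{\Phi(t\vf+(1-t)\psi)-t\Phi(\vf)-(1-t)\Phi(\psi)}_1\leq\delta.
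$$
\end{theorem}

\section{Proofs}

\begin{Remark}
The formula $T(\vf^{1/p})=\Phi(\vf)^{1/p}$ matches the preservers $\Phi$ of $d_p$ with the isometries $T:\Sigma_p(M)\to\Sigma_p(N)$. We extend such a $T$ to $L^p(M)^+$ by
$$
T(tx):=tT(x)\qquad\ler{t\geq0,\ x\in\Sigma_p(M)}.
$$
The extension is continuous, positively homogeneous and norm preserving.
\end{Remark}

\subsection{The proof of Theorem \ref{main}}
We first show that $T$ is additive. Then we show that additivity can be transferred from one exponent to another.

\subsubsection{Additivity on the positive cone}
In this part $1<p<\infty$, and $T$ is as in the Remark.

\begin{lemma}\label{diam}
For $x,y\in\Sigma_p(M)$ we have $\nrm{x-y}_p^p\leq2$, with equality if and only if $x\perp y$. Consequently, $x\perp y$ implies $Tx\perp Ty$.
\end{lemma}

\begin{proof}
Put $D=x-y$. Then
$$
\nrm{D_+}_p^p=\tr\ler{D_+^{p-1}D}\leq\tr\ler{D_+^{p-1}x}\leq\nrm{D_+}_p^{p-1},
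$$
so $\nrm{D_+}_p\leq1$. If $\nrm{D_+}_p=1$, then $H_p(x,D_+)=0$, and $D_+=x$ by \eqref{breg}. The same holds for $D_-$ and $y$. Hence $\nrm{D}_p^p=\nrm{D_+}_p^p+\nrm{D_-}_p^p\leq2$, and equality implies $xy=D_+D_-=0$. The converse is immediate.
\end{proof}

\begin{claim}\label{tangent}
Let $x,y\in\Sigma_p(M)$ be orthogonal, and put $X=Tx$, $Y=Ty$. Then for every $w\in\Sigma_p(M)$ different from $x$,
$$
\tr\ler{j(Tw-X)Y}=\tr\ler{j(w-x)y}.
$$
\end{claim}

\begin{proof}
For $0<s<1$ consider $x_s:=(1-s^p)^{1/p}x+sy\in\Sigma_p(M)$ and the difference quotients
$$
v_s:=\frac{x_s-x}{s},\qquad V_s:=\frac{Tx_s-X}{s}.
$$
Since $0\leq1-(1-s^p)^{1/p}\leq s^p$ and $p>1$, we have $v_s\to y$ as $s\to0$. Therefore $\nrm{V_s}_p=\nrm{v_s}_p\to1$. Applying \eqref{expand} to $\nrm{X+sV_s}_p^p=1$, we get
\be\label{lim1}
\tr\ler{X^{p-1}V_s}\to0.
\ee
Next, apply \eqref{expand} to both sides of
$$
\nrm{Tw-X-sV_s}_p^p=\nrm{w-x-sv_s}_p^p.
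$$
The constant terms agree because $T$ is an isometry, hence
\be\label{lim2}
\tr\ler{j(Tw-X)V_s}\to\tr\ler{j(w-x)y}.
\ee

It remains to show that $V_s\to Y$. Take $w=y$ in \eqref{lim2}. The limit is then $1$, and $j(Y-X)=Y^{p-1}-X^{p-1}$ by Lemma \ref{diam}. Together with \eqref{lim1}, this gives $\tr(Y^{p-1}V_s)\to1$. Thus
$$
\nrm{V_s+Y}_p\geq\tr\ler{Y^{p-1}(V_s+Y)}\to2.
$$
As $\nrm{V_s}_p\to1=\nrm{Y}_p$, uniform convexity yields $V_s\to Y$.
\end{proof}

\begin{claim}\label{sums}
If $x,y\in L^p(M)^+$ are orthogonal, then $T(x+y)=Tx+Ty$.
\end{claim}

\begin{proof}
By homogeneity it suffices to consider $w=ax+by$, where $x,y\in\Sigma_p(M)$ are orthogonal, $a,b>0$ and $a^p+b^p=1$. Put $X=Tx$, $Y=Ty$, $W=Tw$ and $D=W-X$. We have
$$
j(w-x)=b^{p-1}y^{p-1}-(1-a)^{p-1}x^{p-1},
$$
so Claim \ref{tangent} gives
$$
b^{p-1}=\tr\ler{j(D)Y}\leq\tr\ler{D_+^{p-1}Y}\leq\nrm{D_+}_p^{p-1}.
$$
On the other hand,
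$$
\nrm{D_+}_p^p+\nrm{D_-}_p^p=\nrm{w-x}_p^p=b^p+(1-a)^p.
$$
It follows that $\nrm{D_-}_p\leq1-a$, and therefore
\be\label{lowa}
\tr\ler{X^{p-1}W}=1+\tr\ler{X^{p-1}D}\geq1-\nrm{D_-}_p\geq a.
\ee
Exchanging the roles of $x$ and $y$, we also obtain
\be\label{lowb}
\tr\ler{Y^{p-1}W}\geq b.
\ee
Since $X\perp Y$, the element $Z:=aX+bY$ belongs to $\Sigma_p(N)$, and $Z^{p-1}=a^{p-1}X^{p-1}+b^{p-1}Y^{p-1}$. By \eqref{lowa} and \eqref{lowb},
$$
\tr\ler{Z^{p-1}W}\geq a^p+b^p=1.
$$
This says that $H_p(W,Z)\leq0$, so $W=Z$ by \eqref{breg}.
\end{proof}

\begin{claim}\label{additive}
We have $T(x+y)=Tx+Ty$ for all $x,y\in L^p(M)^+$.
\end{claim}

\begin{proof}[Case I]
Suppose that $M$ is infinite dimensional. Let $e\neq1$ be a projection of $M$, and fix $u\in\Sigma_p(M)$ with $\supp u\leq1-e$. Given $x,y\in L^p(eMe)^+$ of norm at most one, choose $\alpha,\beta\geq0$ so that $x+\alpha u$ and $y+\beta u$ have norm one. By Claim \ref{sums} their images are $Tx+\alpha Tu$ and $Ty+\beta Tu$, and by Lemma \ref{diam}, $Tu$ is orthogonal to $Tx$ and $Ty$. Comparing distances, we find
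$$
\nrm{Tx-Ty}_p^p+|\alpha-\beta|^p=\nrm{x-y}_p^p+|\alpha-\beta|^p.
$$
By homogeneity, $T$ is therefore isometric on the whole cone $L^p(eMe)^+$. Metric midpoints in the strictly convex space $L^p(N)$ are unique, so $T\ler{\frac{x+y}{2}}=\frac{Tx+Ty}{2}$ on this cone. Hence $T$ is additive there.

The algebra $M$ contains a sequence of nonzero mutually orthogonal projections. Their complements $e_n$ differ from $1$ and converge strongly to $1$. For arbitrary $x,y\in L^p(M)^+$ we have
$$
T(e_nxe_n+e_nye_n)=T(e_nxe_n)+T(e_nye_n),
$$
and the assertion follows by letting $n\to\infty$.
\end{proof}

\begin{proof}[Case II]
Suppose that $M$ is finite dimensional. If $p=2$, then $T$ preserves inner products, and expanding $\nrm{T(x+y)-Tx-Ty}_2^2$ gives zero. So let $p\neq2$. By Claim \ref{sums} we may treat the simple summands of $M$ separately. Thus we assume that $M=M_n(\C)$, and identify $L^p(M)$ with $M_n(\C)$ under the Schatten $p$-norm. The case $n=1$ is trivial.

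Let $n\geq3$, and let $g$ be a bounded positive functional on $L^p(N)$. By Claim \ref{sums}, $e\mapsto g(Te)$ is a nonnegative, orthogonally additive function on projections. By Gleason's theorem \cite{gleason}, it has the form $e\mapsto\tr(\rho e)$ for a matrix $\rho$. The spectral decomposition and Claim \ref{sums} give $g(Tx)=\tr(\rho x)$ for all $x\geq0$. Such functionals $g$ separate points, so $T$ is additive.

Let $n=2$. Put $K=T(1)$, $E=\supp K$, and $R_e=\supp Te$ for every rank-one projection $e$. Since $K$ is the orthogonal sum of $Te$ and $T(1-e)$, we have
$$
Te=KR_e=R_eK,\qquad R_{1-e}=E-R_e.
$$
The element $\omega:=K^p/2$ is a faithful normal state of $ENE$. Take rank-one projections $e,f$ with transition probability $c=\tr(ef)$, and put $Q=(R_e-R_f)^2$. Then $(R_e-R_{1-f})^2=E-Q$, while
$$
\nrm{e-f}_p^p=2(1-c)^{p/2},\qquad\nrm{e-(1-f)}_p^p=2c^{p/2}.
$$
As $T$ preserves these two distances,
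$$
\omega\ler{Q^{p/2}}^{2/p}=1-c,\qquad\omega\ler{(E-Q)^{p/2}}^{2/p}=c.
$$
The right hand sides add up to $1$. So the functions $t$ and $1-t$, integrated against the distribution of $Q$ in the state $\omega$, give equality in Minkowski's inequality with exponent $p/2$ if $p>2$, and in the reverse Minkowski inequality if $p<2$. In both cases the two functions must be linearly dependent almost everywhere. Since $\omega$ is faithful, $Q=(1-c)E$.

Put $U_e=2R_e-E$ and $u_e=2e-1$. The relations $Q=(1-c)E$ and $(e-f)^2=(1-c)1$ read
$$
U_eU_f+U_fU_e=(4c-2)E,\qquad u_eu_f+u_fu_e=(4c-2)1.
$$
Suppose that $\sum_it_ie_i=0$ for real numbers $t_i$ and rank-one projections $e_i$. Taking the trace gives $\sum_it_i=0$, so $\sum_it_iu_{e_i}=0$. By the above relations $\ler{\sum_it_iU_{e_i}}^2=0$ as well. Hence $\sum_it_iR_{e_i}=0$ and $\sum_it_iTe_i=0$. Apply this to the relation obtained by inserting spectral decompositions in $(x+y)-x-y=0$. By Claim \ref{sums}, the result is $T(x+y)-Tx-Ty=0$.
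\end{proof}

\subsubsection{Changing the exponent}
In this part $1\leq q<\infty$. We call a map $\Lambda:L^q(M)\to L^q(N)$ \emph{separating} if it is bounded, complex linear and positive, and sends orthogonal positive elements to orthogonal elements. The following known facts will be used.

\begin{enumerate}
\item[(A)] If $J:M\to N$ is a Jordan $*$-homomorphism, then $J(1)=z+z'$ for two central projections of the von Neumann algebra generated by $J(M)$, such that $zJ(\cdot)$ is multiplicative and $z'J(\cdot)$ is antimultiplicative \cite[Theorem 3.3]{stormer}.
\item[(B)] For $a\in M$, the norm closed convex hull of the unitary conjugates of $a$ meets the center of $M$ (Dixmier's theorem, \cite[Theorem 8.3.5]{kr}). As $a-uau^*=[u^*,ua]$, commutators and central projections together span a norm dense subspace of $M$.
\item[(C)] Let $\pi:M\to N$ be an injective normal unital $*$-homomorphism, and let $\psi\in N_*^+$ be faithful with $\sigma^\psi_t(\pi(M))=\pi(M)$ for all $t\in\R$. Then there is a $\psi$-preserving normal conditional expectation onto $\pi(M)$ \cite{takesaki}. It gives an inclusion of the cores, and so an extension of $\pi$ to a $*$-homomorphism $\iota:L^0(M)\to L^0(N)$. This map commutes with positive powers of positive elements, sends each $L^r(M)$ isometrically into $L^r(N)$, and satisfies $\iota(\psi\circ\pi)=\psi$; see \cite[Section 2]{jx}.
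\item[(D)] The left and right actions of $M$ on $L^q(M)$ are each other's commutants \cite[Section 1]{js}. Thus a bounded $M$-bimodule map of $L^q(M)$ into itself is the multiplication by a central element.
\end{enumerate}

\begin{lemma}\label{jordan}
Let $\Lambda$ be separating. There is a normal Jordan $*$-homomorphism $J:M\to N$ such that
\be\label{module}
\Lambda(ax+xa)=J(a)\Lambda(x)+\Lambda(x)J(a)\qquad\ler{a\in M,\ x\in L^q(M)},
\ee
and such that for every projection $e$,
\be\label{defJ}
J(e)=\bigvee\left\{\supp\Lambda(x):\ x\in L^q(eMe)^+\right\}.
\ee
Moreover, $J$ is multiplicative on commutative von Neumann subalgebras.
\end{lemma}

\begin{proof}
Define $J$ on projections by \eqref{defJ}. If $ef=0$, then $J(e)J(f)=0$. A positive $x$ supported under $e+f$ satisfies
$$
x\leq x+(e-f)x(e-f)=2(exe+fxf),
$$
and hence $J(e+f)=J(e)+J(f)$.

Now let $f=1-e$, $x\geq0$ and $B=\Lambda(exf+fxe)$. For every real $t$,
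$$
0\leq\Lambda\ler{(e+tf)x(e+tf)}=\Lambda(exe)+tB+t^2\Lambda(fxf).
$$
Compressing by $J(e)$ and letting $t\to\pm\infty$, we get $J(e)BJ(e)=0$. Compressing by $J(f)$, dividing by $|t|$ and letting $t\to0$ from both sides, we get $J(f)BJ(f)=0$. Since $B=J(1)BJ(1)$, it follows that $J(e)B+BJ(e)=B$. This proves \eqref{module} for $a=e$.

For a self-adjoint element with finite spectral decomposition $a=\sum_it_ie_i$, put $J(a)=\sum_it_iJ(e_i)$. On commuting elements of this kind, $J$ is linear, multiplicative and contractive. If $a$ is any self-adjoint element and $a_n$ are step functions of $a$ converging to $a$ in norm, then $J(a_n)$ converges to a self-adjoint element $J(a)\in J(1)NJ(1)$ which satisfies \eqref{module}.

There is only one such element. Indeed, the difference $C$ of two of them satisfies $CX+XC=0$ whenever $X=\Lambda(x)$ with $x\geq0$. With the convention $X^0=1$,
$$
0=\tr\ler{CX^{q-1}(CX+XC)}=\nrm{X^{(q-1)/2}CX^{1/2}}_2^2+\nrm{X^{q/2}C}_2^2.
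$$
So $(\supp X)C=0$ for all these $X$, and $C=J(1)C=0$.

By this uniqueness, $J$ is real linear. By continuity, it is multiplicative on commuting self-adjoint elements. Its complex linear extension is therefore a Jordan $*$-homomorphism satisfying \eqref{module}. Finally, if $e_i$ increases to $e$, then $e_ixe_i\to x$ for $x\in L^q(eMe)$, so $J(e)=\bigvee_iJ(e_i)$. Thus $J$ is completely additive on projections, and hence normal.
\end{proof}

\begin{lemma}\label{split}
In Lemma \ref{jordan} we can write $J=\pi+\pi'$, where $\pi$ is a normal $*$-homomorphism and $\pi'$ is a normal $*$-antihomomorphism, so that the projections $z=\pi(1)$ and $z'=\pi'(1)$ are orthogonal, commute with the range of $\Lambda$, and
\be\label{twosided}
\begin{aligned}
\Lambda(cx)&=\pi(c)\Lambda(x)+\Lambda(x)\pi'(c),\\
\Lambda(xc)&=\pi'(c)\Lambda(x)+\Lambda(x)\pi(c)
\end{aligned}
\qquad\ler{c\in M,\ x\in L^q(M)}.
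\ee
\end{lemma}

\begin{proof}
The left ideal generated by the commutators of $M$ is two-sided, because $[a,b]d=[a,bd]-b[a,d]$. Its $\sigma$-weak closure is $gM$ for a central projection $g$, and $(1-g)M$ is commutative. The projection $J(1-g)$ commutes with $J(M)$, and $J$ is multiplicative on $(1-g)M$. So in (A) we may choose $z\geq J(1-g)$. Put $\pi=zJ$ and $\pi'=z'J$.

Let $c=[a,b]$. The commutator of the maps $x\mapsto ax+xa$ and $x\mapsto bx+xb$ is $x\mapsto[c,x]$, and $[J(a),J(b)]=\pi(c)-\pi'(c)$. Hence \eqref{module} gives
$$
\Lambda([c,x])=\left[\pi(c)-\pi'(c),\Lambda(x)\right].
$$
Adding this to and subtracting it from \eqref{module}, written for $c$, we obtain \eqref{twosided} for commutators.

In particular, every commutator belongs to the set
$$
\left\{c\in M:\ z\Lambda(xc)z'=0\text{ for all }x\in L^q(M)\right\}.
$$
This set is a left ideal. It is $\sigma$-weakly closed, since $c\mapsto xc$ is continuous from the $\sigma$-weak to the weak topology. So it contains $g$. It contains $1-g$ too, because $J(1-g)z'=0$. Therefore $z\Lambda(x)z'=0$ for all $x$, and by taking adjoints, $z'\Lambda(x)z=0$. Thus $z$ and $z'$ commute with the range of $\Lambda$.

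For a central projection $c$, \eqref{defJ} gives $\Lambda(cx)=J(c)\Lambda(x)=\Lambda(x)J(c)$. By the preceding paragraph, \eqref{twosided} holds for this $c$. The general case follows from (B).
\end{proof}

\begin{claim}\label{exponent}
Let $\Lambda$ be separating and let $1\leq r<\infty$. Then the map
$$
L^r(M)^+\to L^r(N)^+;\qquad k\mapsto\Lambda\ler{k^{r/q}}^{q/r}
$$
is additive. Moreover, $\nrm{\Lambda(y)}_q=\nrm{\Lambda(|y|)}_q$ for all $y\in L^q(M)$.
\end{claim}

\begin{proof}
Each assertion involves finitely many elements, and these lie in a common $\sigma$-finite corner. Restricting $\Lambda$ to it, we may assume that $M$ has a faithful normal state $\vf$. By Lemma \ref{split}, $\Lambda$ is the sum of the positive maps $\Lambda_1=z\Lambda$ and $\Lambda_2=z'\Lambda$, and
$$
\Lambda_1(ayb)=\pi(a)\Lambda_1(y)\pi(b),\qquad\Lambda_2(ayb)=\pi'(b)\Lambda_2(y)\pi'(a).
$$
A summand which is zero is simply omitted below.

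Put $x=\vf^{1/q}$, $X=\Lambda_1(x)$ and $\psi=X^q\in N_*^+$. As $Mx$ is dense in $L^q(M)$, the range of $\Lambda_1$ lies in the closure of $\pi(M)X$. By \eqref{defJ} we get $\supp X=z$, so $\psi$ is faithful on $zNz$. We show that the modular groups satisfy
\be\label{modular}
\sigma_t^\psi\circ\pi=\pi\circ\sigma_t^\vf\qquad(t\in\R).
\ee
Let $a\in M$ be entire for $\sigma^\vf$, and put $A(\zeta)=\pi(\sigma^\vf_{\zeta/q}(a))$ for $\zeta\in\C$. Every entire element $b$ satisfies $xb=\sigma^\vf_{-i/q}(b)x$. Applying $\Lambda_1$ with $b=\sigma^\vf_{\zeta/q}(a)$, we obtain
$$
XA(\zeta)=A(\zeta-i)X.
$$
Let $P_n$ be the spectral projection of $X$ for the interval $[1/n,n]$, taken in the core of $N$. The function
$$
G(\zeta):=X^{-i\zeta}P_nA(\zeta)P_nX^{i\zeta}
$$
is entire and bounded on horizontal strips, and the last identity gives $G(\zeta-i)=G(\zeta)$. By Liouville's theorem, $G$ is constant. Since $P_n$ increases to $z$, we conclude that $X^{it}\pi(a)X^{-it}=A(t)$ for real $t$. The left hand side is $\sigma^\psi_{t/q}(\pi(a))$. Entire elements are $\sigma$-weakly dense, so \eqref{modular} follows.

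Write $\ker\pi=(1-e)M$ with a central projection $e$. By \eqref{modular}, fact (C) applies to $\pi:eM\to zNz$. Denote the resulting embedding by $\iota_1$. Then $X\in\iota_1(L^q(eM))$, so this closed subspace contains $\pi(M)X$ and hence the range of $\Lambda_1$. The map $\iota_1^{-1}\circ\Lambda_1$ is a bounded positive bimodule map of $L^q(M)$. By (D), there is a positive central $\lambda_1\in eM$ with $\Lambda_1(y)=\iota_1(\lambda_1y)$.

The algebra $L^0(M^{\mathrm{op}})$ is canonically the opposite of $L^0(M)$. This identification preserves the spaces $L^r$, their norms, positivity and powers, and interchanges the two module actions. So the same argument applies to $\Lambda_2$ and the $*$-homomorphism $\pi':M^{\mathrm{op}}\to N$, and gives $\Lambda_2(y)=\iota_2(\lambda_2y)$.

The ranges of $\iota_1$ and $\iota_2$ lie in orthogonal corners. Therefore
$$
\Lambda\ler{k^{r/q}}^{q/r}=\iota_1\ler{\lambda_1^{q/r}k}+\iota_2\ler{\lambda_2^{q/r}k},
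$$
which is additive in $k$. Likewise $\nrm{\Lambda(y)}_q^q=\tr\ler{(\lambda_1^q+\lambda_2^q)|y|^q}$, which depends only on $|y|$.
\end{proof}

\subsubsection{The three implications}

\begin{proof}[From (i) to (iii)]
By Claim \ref{additive}, $T$ extends to a positive complex linear map on $L^p(M)$. It preserves the norms of positive elements, so it is bounded, and by Lemma \ref{diam} it is separating. By Claim \ref{exponent} with $q=p$ and $r=1$, the positively homogeneous map $\vf\mapsto T(\vf^{1/p})^p$ is additive on $M_*^+$. Thus $\Phi$ extends to a linear map $\Lambda:L^1(M)\to L^1(N)$, which is separating and preserves $\tr$.

The adjoint $F:N\to M$ of $\Lambda$ is normal, unital and positive, and $\Phi(\vf)=\vf\circ F$. Let $J$ be associated with $\Lambda$ by Lemma \ref{jordan}. Taking $\tr$ in \eqref{module}, we get
$$
\vf(a)=\tr\ler{\Lambda(\vf)J(a)}=\vf(F(J(a)))\qquad\ler{a\in M,\ \vf\in\cS(M)}.
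$$
Hence $F\circ J=\mathrm{id}_M$.
\end{proof}

\begin{proof}[From (iii) to (ii)]
Put $\Lambda(\vf)=\vf\circ F$ for $\vf\in M_*$. If $\vf$ is a state with support $e$, then the state $\Lambda(\vf)$ takes the value $1$ on the projection $J(e)$, so its support lies under $J(e)$. A Jordan $*$-homomorphism preserves the orthogonality of projections, so $\Lambda$ is separating.

By Claim \ref{exponent} with $q=1$ and $r=p$, the positively homogeneous map $k\mapsto\Lambda(k^p)^{1/p}$ is additive on $L^p(M)^+$. It also preserves norms and orthogonality, so its linear extension $T$ is separating. The second assertion of Claim \ref{exponent}, applied to $T$, gives $\nrm{Ty}_p=\nrm{T(|y|)}_p=\nrm{y}_p$ for all $y\in L^p(M)$.
\end{proof}

Finally, (ii) implies (i) by the definition of $d_p$. This proves Theorem \ref{main}.

\subsection{The proof of Theorem \ref{onto}}
Let $\Phi:\cS(M)\to\cS(N)$ be the bijection corresponding to $T$. By Theorem \ref{main}, $T$ extends to a linear isometry, which maps $L^p(M)^+$ onto $L^p(N)^+$. The positive unit spheres span the two spaces, so the extension is unique and is an order isomorphism onto $L^p(N)$.

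Let $F$ and $J$ be as in (iii). Their preadjoints satisfy $J_*\circ F_*=\mathrm{id}$. The range of $F_*$ contains $\cS(N)$, so $F_*$ is bijective. Hence $J$ is bijective and $F=J^{-1}$. \qed

\subsection{The proof of Theorem \ref{approx}}
Suppose that the statement fails for some $p$ and $\delta$. Then there are maps $\Phi_n:\cS(M_n)\to\cS(N_n)$ which change $d_p$ by at most $1/n$, together with states $\vf_n,\psi_n$ and numbers $t_n\in[0,1]$ violating the conclusion. Fix a free ultrafilter $\cU$ on the natural numbers.

We use Raynaud's theorem \cite{raynaud}. It provides a von Neumann algebra $M$ such that $L^1(M)$ and $L^p(M)$ are, as ordered Banach spaces, the ultraproducts of the spaces $L^1(M_n)$ and $L^p(M_n)$, and such that the $p$-th root of a positive element of $L^1(M)$ is computed coordinatewise. (The ultraproduct is a central summand of the ultrapower of $\bigoplus_nM_n$, so the version for ultrapowers suffices.) Thus the normal states of $M$ are the classes $(\omega_n)_\cU$ with $\omega_n\in\cS(M_n)$, and
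$$
d_p\ler{(\omega_n)_\cU,(\omega_n')_\cU}=\lim_\cU d_p(\omega_n,\omega_n').
$$
Let $N$ be obtained from the algebras $N_n$ in the same way. The formula
$$
\Phi\ler{(\omega_n)_\cU}:=\ler{\Phi_n(\omega_n)}_\cU
$$
then gives a well defined map $\cS(M)\to\cS(N)$ which preserves $d_p$. By Theorem \ref{main}, it is affine. For the states $(\vf_n)_\cU$, $(\psi_n)_\cU$ and the weight $\lim_\cU t_n$, this means that
$$
\lim_\cU\nrm{\Phi_n(t_n\vf_n+(1-t_n)\psi_n)-t_n\Phi_n(\vf_n)-(1-t_n)\Phi_n(\psi_n)}_1=0.
$$
But every term of this sequence exceeds $\delta$, which is impossible. \qed

\end{document}
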